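\documentclass[10pt]{amsart}
\usepackage[hidelinks]{hyperref}
\usepackage{amsmath,amssymb,enumitem}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{context}[theorem]{Context}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bR}{\mathbb R}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bN}{\mathbb N}
\newcommand{\bT}{\mathbb T}
\newcommand{\No}{\mathbf{No}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\co}{\mathfrak o}
\newcommand{\fM}{\mathfrak M}
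\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\BM}{\partial_{\mathrm{BM}}}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Lim}{Lim}

\title[Truncations of Pfaffian functions]{Truncations of Pfaffian functions and initial embeddings of models of the Pfaffian closure in the surreal numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T$ be the theory of the Pfaffian closure of the real field expanded by any family of restricted analytic functions.

We expand the exponential field $\No$ of surreal numbers to a model of $T$ in which the definable closure of every initial set is initial. Every model of $T$ is isomorphic to an initial, hence truncation closed, elementary substructure of this expansion.

The Berarducci--Mantova derivation obeys the chain rule for all definable functions. It follows that the transseries form a model of the theory of the Pfaffian closure of the real field, and that the Hardy field of that structure embeds in them as a truncation closed differential subfield.

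There are two main technical results. Nested Pfaffian systems that are solved modulo the maximal ideal of a convex valuation ring have exact solutions nearby, and simple extensions of models of $T$ are generated by exponentials, logarithms and convergent series.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation and background}

Every surreal number is a generalized series $\sum_\fm x_\fm\fm$ with real coefficients and reverse well ordered support in Conway's group $\fM$ of monomials. Its \emph{truncations} are obtained by keeping only the terms above a given monomial. The class $\No$ is also a binary tree, and a subclass is \emph{initial} if it contains the predecessors of its elements. Initial subclasses are closed under truncation.

Fields of series are the concrete nonstandard models of o-minimal theories. Following Freni \cite{Freni}, one may ask two questions about such a theory $T$.
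\begin{enumerate}[label=(Q\arabic*)]
\item\label{Q1} Which fields of generalized series can be made into models of $T$?
\item\label{Q2} Given such a model, which models of $T$ embed in it elementarily with truncation closed, or even initial, image?
\end{enumerate}

Every real closed field has a truncation closed embedding in a field of series \cite{MR} and an initial embedding in $\No$ \cite{Ehrlich}. Truncation closed embeddings of exponential fields go back to Ressayre \cite{Ressayre} and to van den Dries, Macintyre and Marker \cite{DMM,DMM2}. Initial elementary embeddings were constructed by Fornasiero \cite{Fornasiero} for the theory of $\bR_{an,\exp}$, and by Ehrlich and Kaplan \cite{EK} for convergent Weierstrass systems with $\exp$. Freni \cite{Freni} treated reducts of $\bR_{an}$ with $\exp$, which covers $\bR_{\exp}$. Rolin, Servi and Speissegger \cite{RSS} embedded the Hardy fields of many quasianalytic structures with $\exp$ in the field $\bT$ of transseries, with truncation closed image.

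All these results concern a polynomially bounded structure, possibly expanded by $\exp$. They rest on a description of the definable functions as terms built from power series, $\exp$ and $\log$, and the terms dictate the interpretation on series.

The other principal source of o-minimal structures is Speissegger's \emph{Pfaffian closure} \cite{Speissegger}, obtained by repeatedly adjoining Rolle leaves of definable $1$-forms. It defines all of Khovanskii's Pfaffian functions, and it is closed under integration and under solving first order differential equations. It goes beyond $\bR_{an,\exp}$, which does not define $\int_0^x e^{t^2}dt$ \cite{DMM2}, and no description of its functions by power series terms is available. The closest earlier results are about differential fields in one variable. The Hardy field of the Pfaffian closure of the real field embeds in $\bT$ as an ordered differential field \cite[Cor.~13.4]{ADHmax}, and Camacho \cite{Camacho} studied truncation in Liouville closures inside $\bT$.

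The present paper answers \ref{Q2} for the Pfaffian closure, and shows that the standard fields of series answer \ref{Q1}.

\subsection{Setting and main results}

Let $\cR$ be the expansion of the real field by an arbitrary, possibly empty, family of restricted analytic functions. Let $\cP$ be its Pfaffian closure and $T$ the theory of $\cP$, with constants for the reals. We work in NBG with global choice. We consider $\No$ with Gonshor's exponential and with the restricted analytic functions given by Taylor series.

\begin{thmA}[\ref{thm:main}]\label{thm:A}
The structure $\No$ has an expansion to an elementary extension of $\cP$ with the following properties.
\begin{enumerate}
\item The definable closure of every initial subset is initial.
\item Every model of $T$ has an initial elementary embedding in $\No$. More generally, an initial elementary embedding of a model of $T$ extends to one of any elementary extension.
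\end{enumerate}
\end{thmA}

In particular, for every cardinal $\lambda>2^{\aleph_0}$ the surreal numbers of birthday less than $\lambda$ form an elementary substructure. For regular $\lambda$ this is a $\lambda$-bounded Hahn field \cite{DE}.

\begin{thmA}[\ref{thm:BM} and \ref{cor:transseries}]\label{thm:B}
In the expansion constructed for Theorem~\ref{thm:A}, the derivation $\BM$ of Berarducci and Mantova obeys the chain rule for all $C^1$ functions definable in $\cP$. The map $f\mapsto f(\omega)$ is an isomorphism from the Hardy field of $\cP$ onto an initial differential subfield of $\No$. If $\cR$ is the real field, then $\bT$ is an elementary substructure containing this subfield.
\end{thmA}

Thus every truncation of the expansion of a germ definable in $\cP$ is again the expansion of such a germ.

Truncating a series at a given scale is a residue map. For example, the part of a transseries in $x$ that involves only powers and logarithms is a residue for the convex hull of $\bR[x]$. Such valuation rings are usually not $T$-convex, so the theory of \cite{DL} does not apply to them. The following substitute is a form of the invariant maintained in our construction.

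\begin{thmA}[\ref{cor:section}]\label{thm:C}
Let $\cO$ be any convex subring of a model of $T$, with maximal ideal $\co$. Then $\cO=k+\co$ for a subfield $k$ with the following properties.
\begin{enumerate}
\item If $x$ is a $\dcl$-independent tuple from $k$, $f$ is definable in $\cP$ and $f(x)\in k$, then the partial derivatives of $f$ at $x$ lie in $k$.
\item A tuple from $k$ that is congruent modulo $\co$ to a $\dcl$-dependent tuple is itself dependent.
\end{enumerate}
\end{thmA}

The proof of Theorem~\ref{thm:A} follows the strategy of Mourgues and Ressayre, and extends a truncation closed embedding one step at a time. Two results replace the description of functions by terms. Theorem~\ref{thm:density} shows that, once a partial embedding is closed under $\exp$ and $\log$, it can always be continued by series that converge at some scale. Theorem~\ref{thm:lifting} shows that the Pfaffian equations satisfied by these series have exact definable solutions, which can then be mapped to them.

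These solutions need not be unique: both $e^{-x}\mathrm{Ei}(x)$ and $e^{-x}(\mathrm{Ei}(x)+1)$ can serve as the sum of $\sum n!\,x^{-n-1}$. Our expansion of $\No$ therefore depends on choices. We do not claim that it is compatible with composition of transseries.

\subsection{Structure of the paper}

Section~\ref{sec:diff} collects the quoted results and some estimates on differentials in o-minimal fields. Section~\ref{sec:lifting} proves the lifting theorem. Section~\ref{sec:charts} introduces the partial embeddings and analyzes simple extensions. Section~\ref{sec:density} proves the density theorem. Section~\ref{sec:MR} contains the proofs of Theorems~\ref{thm:A}, \ref{thm:B} and \ref{thm:C}.

Several ingredients adapt known ideas. The treatment of exponentials and logarithms in Section~\ref{sec:charts} follows \cite{Ressayre,EK,Freni}. Lemmas~\ref{lem:tests} and \ref{lem:logs} are relative versions of arguments on Hardy fields of finite rank \cite{Rosenlicht} and on $\lambda$-freeness \cite{ADH}. They are related to Tressl's signature alternative \cite{Tressl} and to Freni's transserial theories \cite{Freni2}. The density theorem is in the spirit of results on supports of differentially algebraic series \cite{GS,Hoeven}, and measuring immediate extensions by the size of differentials is familiar from \cite{Temkin}.

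\section{Differentials and convex valuations}\label{sec:diff}

\subsection{Conventions and quoted results}

Adding $\exp|_{[0,1]}$ to $\cR$ does not change $\cP$, so we assume it is there. Let $T_0$ be the theory of $\cR$ with constants for the reals. An index $0$ refers to $T_0$, as in $\dcl_0$, $\dim_0$ and $D\langle y\rangle_0$. The same symbols without the index refer to $T$. All fields contain $\bR$.

We write $v$ for the natural valuation and $\preceq,\prec,\asymp,\sim$ for the associated relations. An element is \emph{finite} if it is $\preceq1$. Convex subrings are denoted by $\cO,\cO_1,\dots$, their maximal ideals by $\co,\co_1,\dots$, and residue fields by $\res$. A convex subring of a subfield is extended to a larger field by taking its convex hull, and keeps its name.

\begin{fact}\label{fact:T0}
The structure $\cR$ is polynomially bounded with field of exponents $\bQ$, and has analytic cell decomposition \cite{DM}. Let $D\preceq F$ be models of $T_0$, and let $w$ be the valuation of a convex subring $\cO$ of $F$.
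\begin{enumerate}
\item A subfield of $F$ is $T_0$-closed if it is closed under roots of positive elements and under evaluating $\cR$-definable analytic germs at infinitesimal tuples \cite{DMM,RS,Servi}; see also \cite[Sec.~3]{Freni}.
\item The field $\res F$ is naturally a model of $T_0$, and the residue map is elementary on every $T_0$-closed subfield of $\cO$ \cite{DL}.
\item $\dim_0(F/D)\ge\dim_0(\res F/\res D)+\dim_\bQ(wF/wD)$ \cite{Dries}.
\item Let $F=D\langle y\rangle_0$. If $wF\ne wD$, then $w(y-c)\notin wD$ for some $c\in D$. If $\res F\neq\res D$, then $(y-c)/m\in\cO\setminus(D+\co)$ for some $c,m\in D$ \cite{DS,Tyne}.
\end{enumerate}
\end{fact}

\begin{fact}\label{fact:pfaff}
The structure $\cP$ is o-minimal \cite{Speissegger}, and the following hold.
\begin{enumerate}
\item Let $f$ be a $C^1$ function on a connected definable open set with $\partial_if=a_i(X,f)$, where the $a_i$ are definable and $C^1$ on an open set containing the graph of $f$. Then $f$ is definable \cite{Speissegger}.
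\item Every definable set $G$ is a finite union of coordinate projections of sets $A\cap V_r$ of dimension at most $\dim G$, of the following form. The set $A$ is $\cR$-definable. The manifold $V_0$ is $\cR$-definable and carries $\cR$-definable $C^1$ distributions $TV_0=\mathcal D_0\supset\dots\supset\mathcal D_r$, with $\mathcal D_j$ of codimension $j$. Finally $V_0\supset\dots\supset V_r$, and $V_j$ is a definable embedded integral manifold of $\mathcal D_j$ \cite[Main Theorem, Cor.~1 and (P3)]{LS}.
\end{enumerate}
\end{fact}

\begin{fact}\label{fact:No}
The structure $\No$ is an elementary extension of $\bR_{an,\exp}$ \cite{DE}, and the theory of $(\cR,\exp)$ is model complete relative to $T_0$ \cite{DS}. The logarithms of monomials are the purely infinite series. A monomial is the simplest positive element of its archimedean class, and proper truncations are predecessors \cite{Gonshor}. Let $D$ be an initial real closed subfield.
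\begin{enumerate}
\item If all predecessors of $x$ lie in $D$, then the real closure of $D(x)$ is initial. A truncation closed field with the same monomials as $D$ is initial \cite[Thms.~18 and 19]{Ehrlich}.
\item If $g\in D$ and $\exp h\in D$ for all predecessors $h$ of $g$, then all predecessors of $\exp g$ lie in $D$.
\item If $\fp\in D$ is a monomial and $\log\fm\in D$ for all monomials $\fm$ that are predecessors of $\fp$, then all predecessors of $\log\fp$ lie in $D$.
\end{enumerate}
\end{fact}

Items (2) and (3) hold because all the options in Gonshor's recursive formulas for $\exp g$ and $\log\fp$ lie in $D$; see \cite[Ch.~10]{Gonshor} or \cite[Sec.~3]{EK}.

For a model $K$ of an o-minimal theory, let $\Omega_K$ be the $K$-vector space with basis $(dx)_{x\in B}$, where $B$ is a $\dcl$-basis of $K$, and put $d(f(x))=\sum_i\partial_if(x)\,dx_i$. This does not depend on $B$. We write $\Omega^0$ and $d_0$ for this construction in $T_0$.

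\begin{definition}
A subfield $k$ of $K\models T$ is \emph{differential} if $dk\subseteq\sum_{x\in B}k\,dx$ for one, equivalently every, $\dcl$-basis $B$ of $k$.
\end{definition}

The $T_0$-closure of a union of differential subfields is differential.

\subsection{Estimates in simple extensions}

In this subsection and the next, the theory may be any o-minimal theory of fields containing $\bR$, for instance $T_0$ with added constants. Let $K=E\langle a\rangle$ be a proper elementary extension of $E$. We regard its elements as germs of $E$-definable functions at $a$, and write $f'=df/da$ and $f^\dagger=f'/f$.

\begin{lemma}\label{lem:mv}
Let $f,g\in K$.
\begin{enumerate}
\item If $f'\preceq g'$, then $f-c\preceq g$ for some $c\in E$.
\item If $g\notin E$ is finite, then $f-c\preceq f'/g'$ for some $c\in E$.
\item If $f$ is finite and $vg\notin vE$, then $f'\prec g^\dagger$.
\item If $vf,vg\notin vE$ and $f^\dagger\preceq g^\dagger$, then $(f^\dagger/g^\dagger)^\dagger\prec g^\dagger$.
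\end{enumerate}
\begin{proof}
(1) We may assume $g'\neq0$. On some $E$-definable interval around $a$, both $g$ and $g'$ have constant sign and $|f'|\le N|g'|$ with $N\in\bN$. At the endpoint toward which $|g|$ decreases, $f$ has a limit $c\in E$, and $|f-c|\le N|g|$.

(2) Take $g$ as the variable, on an interval of finite length where $|df/dg|$ is monotone. Let $c$ be the limit of $f$ at the endpoint toward which $|df/dg|$ decreases.

(3) Assume $g>0$ and take $g$ as the variable. All points of the intervals $[2^ig,2^{i+1}g]$, $i\in\bN$, have the same type over $E$. If $|g\,df/dg|\ge1/N$, then $f$ is monotone on their union and varies by at least $1/(2N)$ on each of them. But $|f|$ has a real bound on this union.

(4) By (3), $(f^\dagger/g^\dagger)'\prec f^\dagger$.
\end{proof}
\end{lemma}

\begin{remark}\label{rmk:indep}
By (3), if $f\asymp g$ then $f^\dagger-g^\dagger\prec h^\dagger$ whenever $vh\notin vE$. Hence, if $vg_i\notin vE$ and the values $v(g_i^\dagger)$ are distinct, then the $vg_i$ are $\bQ$-linearly independent over $vE$.
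\end{remark}

\begin{lemma}\label{lem:small}
Let $\cO$ be a convex subring of $K$ and $s\in\cO\setminus(E+\co)$. Then $d/ds$ maps $\cO$ into $\cO$ and $\co$ into $\co$.
\begin{proof}
By Lemma~\ref{lem:mv}(1), $g'\prec s'$ for all $g\in\co$. For $h\in\cO$ and $0<\varepsilon\in\co$ we have
\begin{equation}\label{eq:trick}
\varepsilon h'=(\varepsilon h)'-2h\sqrt\varepsilon\,(\sqrt\varepsilon)',
\end{equation}
so $\varepsilon h'\prec s'$. As $\varepsilon$ is arbitrary, $h'/s'\in\cO$. Finally $\varepsilon'=2\sqrt\varepsilon(\sqrt\varepsilon)'\in\co s'$.
\end{proof}
\end{lemma}

\begin{remark}\label{rmk:tame}
Let $x$ be an independent tuple and let $\tau>0$ be infinitesimal over $\dcl(x)$. If $h\in\dcl(x,\tau)$ is bounded by an element of $\dcl(x)$, or is infinitesimal over $\dcl(x)$, then so is $\partial h/\partial x_i$. Indeed Lemma~\ref{lem:small} applies to the convex hull of $\dcl(x)$, because $x_i$ is not the limit as $\tau\to0$ of a function of $\tau$ and the other coordinates.
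\end{remark}

\begin{lemma}\label{lem:interp}
Let $F$ be a differential subfield with $E\subseteq F\subseteq K$. Let $f,g\in F$ be finite, with $g\notin E$ and $f'\preceq g'$. Then $df=\lambda\,dg+\sum_i\lambda_i\,de_i$ for some finite $\lambda,\lambda_i\in F$ and finite $e_i\in E$.
\begin{proof}
Suppose first that $g=c\pm\tau$ with $c\in E$ and $\tau$ infinitesimal over $E$. Then $f=f_0+h$ with $f_0\in E$ and $h$ infinitesimal over $E$. Write $h$ as a function of $\tau$ and of an independent tuple of finite elements of $E$, and apply Remark~\ref{rmk:tame}.

Otherwise write $f=\varphi(g,e)$ with $e$ an independent tuple from $E$. There are $N\in\bN$ and a closed $E$-definable interval $J\subseteq[-N,N]$ containing $g$ such that $\varphi$ is $C^1$ near $J\times\{e\}$ and $|\varphi|,|\partial_1\varphi|\le N$ on this set. Put $\eta(t)=\sum_i\partial_{e_i}\varphi(t,e)\,de_i$. Then
\[\eta(t)=d(\varphi(t,e))-\partial_1\varphi(t,e)\,dt.\]
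Choose $t_1,\dots,t_r\in J\cap E$ such that the $\eta(t_i)$ form a basis of the span of all the $\eta(t)$, with maximal Gram determinant. By Cramer's rule, $\eta(g)=\sum_i\lambda_i\eta(t_i)$ with $|\lambda_i|\le1$. The coordinates of $\eta(g)$ lie in $F$, hence so do the $\lambda_i$. Now apply the displayed formula to $g$ and to the $t_i$.
\end{proof}
\end{lemma}

\subsection{Residual independence}

Let $\cO$ be a convex subring of a model $K$, and write $\equiv$ for congruence modulo $\co$. Let $\co\,d\cO$ be the group generated by the forms $\varepsilon\,dh$ with $\varepsilon\in\co$ and $h\in\cO$. One may require $|h|\le1$, since $dh=-h^2d(1/h)$. Note that $d\co\subseteq\co\,d\cO$.

\begin{definition}
A tuple $x\in\cO^n$ is \emph{residually independent} if $x_i\notin\dcl(x_j:j\neq i)+\co$ for every $i$. A set is residually independent if its finite tuples of distinct elements are.
\end{definition}

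\begin{lemma}\label{lem:resind}
Let $x\in\cO^n$ be residually independent.
\begin{enumerate}
\item The operators $\partial/\partial x_i$ preserve $\cO\cap\dcl(x)$ and $\co\cap\dcl(x)$.
\item Every $\tilde x\equiv x$ is residually independent and has the same type as $x$. If $f$ is $\emptyset$-definable and $f(x)\in\cO$, then $f(\tilde x)\equiv f(x)$.
\item If $y\in\cO\setminus(\dcl(x)+\co)$, then $(x,y)$ is residually independent.
\item If $b_i\in\cO$ and $\sum_ib_i\,dx_i\in\co\,d\cO$, then all $b_i$ lie in $\co$.
\end{enumerate}
\begin{proof}
(1) is Lemma~\ref{lem:small}.

(2) The distance to a nonempty closed nowhere dense $\emptyset$-definable set is $C^1$ near $x$, with gradient of norm $1$. By (1), its value at $x$ is not in $\co$. So all points of $x+\co^n$ have the type of $x$. Conversely, a tuple is residually independent if all tuples congruent to it are independent. On the segment from $x$ to $\tilde x$, the gradient of $f$ is therefore in $\cO^n$ wherever $|f-f(x)|\le1$. The mean value theorem gives $f(\tilde x)\equiv f(x)$.

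(3) Otherwise $(x,y)\equiv(\tilde x,g(\tilde x))$ for some $\tilde x$ and some $\emptyset$-definable $g$. Then $y\equiv g(x)$ by (2).

(4) Suppose that $b_1\notin\co$. After dividing by $b_1$, we have
\[dx_1+\sum_{i>1}b_i\,dx_i=\sum_j\varepsilon_j\,dh_j,\qquad \varepsilon_j\in\co,\quad |h_j|\le1.\]
Extend $x$ to an independent tuple $(x,z)$ over which everything is defined. The identity and the bounds $|h_j|\le1$ hold on an open $\emptyset$-definable set $V\ni(x,z)$. Let $\mu\in\co\cap\dcl(x)$ be the infimum of $\max_j|\varepsilon_j|$ on the fibre $V_x$. Put $\tau=2\mu$ if $\mu>0$. Otherwise let $\tau>0$ be infinitesimal over $\dcl(x)$, in an elementary extension. There is $\tilde z\in V_x$ with coordinates in $\dcl(x,\tau)$ at which all $|\varepsilon_j|<\tau$. Substituting $\tilde z$ and comparing coefficients of $dx_1$, we get
\[1=\sum_j\varepsilon_j(x,\tilde z)\,\frac{\partial}{\partial x_1}\big(h_j(x,\tilde z)\big).\]
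This contradicts (1) if $\mu>0$, and Remark~\ref{rmk:tame} if $\mu=0$.
\end{proof}
\end{lemma}

\begin{definition}
Let $K\models T$. A subfield $k\subseteq\cO$ is \emph{good} for $\cO$ if it is $T_0$-closed, is differential, and has a residually independent $\dcl$-basis.
\end{definition}

\begin{remark}\label{rmk:good}
In a good field every independent tuple $z$ is residually independent. Otherwise, by (3), we may assume that $(z_2,\dots,z_m)$ is residually independent and $z_1\equiv g(z_2,\dots,z_m)$. Then $dz_1-\sum_{i>1}\partial_ig\,dz_i\in\co\,d\cO$, and $\partial_ig\in\cO$. The matrix expressing $dz$ in the given basis has entries in $k$ and rank $m$, so one of its maximal minors is a unit of $\cO$. This contradicts (4).
\end{remark}

\subsection{Flags of Pfaffian equations}

For a $T_0$-closed subfield $F$ of $K\models T$, let $N_F$ be the kernel of the natural map $\Omega^0_F\to\Omega_K$. Call a subspace $N\subseteq\Omega^0_F$ \emph{integrable} if its exterior derivative lies in $N\wedge\Omega^0_F$. A \emph{flag} is a finite chain of integrable subspaces whose successive quotients have dimension at most $1$. If $F$ is differential, then $K\otimes(\Omega_F^0/N_F)$ injects into $\Omega_K$, so $N_F$ is integrable.

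\begin{definition}
Let $D\subseteq F\subseteq\dcl(D)$ be $T_0$-closed differential subfields. We say that $F$ is \emph{solvable} over $D$ if there is a flag $FN_D=N_0\subseteq\dots\subseteq N_r=N_F$.
\end{definition}

In that case $\dim_0(F/D)$ is finite and $N_F+F\Omega_D^0=\Omega_F^0$.

\begin{proposition}\label{prop:flags}
Let $K\models T$.
\begin{enumerate}
\item Every finite tuple $y$ lies in a $T_0$-closed differential subfield $F_0\subseteq\dcl(y)$ of finite $T_0$-dimension that has a flag from $0$ to $N_{F_0}$.
\item If $D$ is $T_0$-closed and differential, then every element of $\dcl(D)$ lies in a field solvable over $D$. If $F$ is solvable over $D$ and $0<f\in F$, then so is $F\langle\log f\rangle_0$.
\end{enumerate}
\begin{proof}
(1) Write $y=(x,g(x))$ with $x$ independent of length $n$. Apply Fact~\ref{fact:pfaff}(2) to the graph of $g$. We get a tuple $P$ in $\dcl(y)$ that extends $y$ and lies in a set $A\cap V_r$ of dimension at most $n$. Put $F_0=\dcl_0(P)$. Let $C\subseteq A\cap V_0$ be an $\cR$-definable analytic cell of dimension $\dim_0P$ containing $P$, on which the distributions $\mathcal E_j=\mathcal D_j\cap TC$ are analytic of constant rank.

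By induction, $V_j\cap C$ is an integral manifold of $\mathcal E_j$. Indeed, if $\mathcal E_j\ne\mathcal E_{j-1}$, then $V_{j-1}\cap C$ is transverse to $V_j$ inside $V_{j-1}$. If $\mathcal E_j=\mathcal E_{j-1}$, then $V_j\cap C$ is open in $V_{j-1}\cap C$, by uniqueness for ordinary differential equations.

So $\mathcal E_j$ is involutive at $P$. This is an $\cR$-definable condition and $P$ is generic in $C$, so it holds near $P$. The annihilators of the $\mathcal E_j$ thus form a flag in $\Omega_{F_0}^0$. Its last member lies in $N_{F_0}$, because $P\in V_r$, and has codimension $\dim(V_r\cap C)\le n$. Hence it equals $N_{F_0}$, the $d_0x_i$ span a complement, and $F_0$ is differential.

(2) For $y\in\dcl(x)$ with $x$ in $D$, apply (1) to $(x,y)$, put $F=\dcl_0(DF_0)$, and add $FN_D$ to each member of the flag. Modulo the last member, $\Omega_F^0$ is spanned by the differentials of a $\dcl$-basis of $D$. So that member is $N_F$, and $F$ is differential. For the last assertion, extend the flag by the closed form $d_0\log f-d_0f/f$.
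\end{proof}
\end{proposition}

\section{Lifting residue fields}\label{sec:lifting}

Throughout this section $K\models T$ and $\cO$ is a convex subring of $K$. Functions and forms are $\emptyset$-definable.

\subsection{Exact solutions near approximate ones}

A function is \emph{regular} at $p\in\cO^N$ if, for every $r$, it is $C^r$ on an open $\emptyset$-definable set containing $p+\co^N$, and its derivatives of order at most $r$ take values in $\cO$ on $p+\co^N$. A system of forms is \emph{integrable at $p$} if it satisfies the Frobenius condition on such an open set.

\begin{lemma}\label{lem:shadow}
Let $x\in\cO^n$ be residually independent. Let $dY-\sum_ia_i(X,Y)\,dX_i$ be regular and integrable at $(x,0)$, and suppose that all $a_i(x,0)$ lie in $\co$. Then there is a function $f$ with $f(x)\in\co$ and $\partial_if=a_i(X,f)$ near $x$.
\begin{proof}
Let $\delta(X)=\max_i|a_i(X,0)|^{1/2}$. If $\delta(x)=0$, take $f=0$. Otherwise substitute $Y=\delta(X)u$. The equation becomes
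\begin{equation}\label{eq:rescaled}
du=u\,\theta+\sum_iR_i(X,u)\,dX_i,\qquad\theta=\sum_i\partial_Ya_i(X,0)\,dX_i-\frac{d\delta}{\delta}.
\end{equation}
By Taylor's formula, $R_i(x,u)\in\co$ for $|u|\le2$. Fix a real $c>0$ with $\pi n^2c<1$. There is an open definable $C\subseteq\bR^n$ in the type of $x$ such that on $C\times(-2,2)$ the equation is $C^2$ and integrable, and $|R_i|\le c/(1+|X|^2)$. We have no useful bound on $\theta$, so we will integrate only along paths on which $\theta\le0$.

\emph{Construction of the paths.} Let $S$ be a subset of $i$-space that is definable with parameters in an elementary extension of $\cP$. Its set of real points is definable in $\cP$ \cite{MS}, and its standard part has dimension at most $\dim S$ \cite{Dries}. Call $S$ \emph{large} if its set of real points belongs to the type of $(x_1,\dots,x_i)$. Every cell decomposition has exactly one large cell, and that cell is open.

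We define large cells $C_i$ and maps $\Phi_i:C_i\to C$ by descending induction, starting with $\Phi_n=\mathrm{id}$. Given $\Phi_i$ on a large set, choose inside it a large cell $C_i=\{g_-<X_i<g_+\}$ on which $\Phi_i$ is $C^3$ and each of $\theta,dX_1,\dots,dX_n$ has constant sign on $\partial\Phi_i/\partial X_i$. Let $\tau>0$ be infinitesimal over all the parameters used so far. If the sign for $\theta$ is not positive, put $g_i=g_-+\tau$, or $g_i=-1/\tau$ when $g_-=-\infty$, and let $Z_i=C_i\cap\{X_i>g_i\}$. If it is positive, define $g_i$ and $Z_i$ symmetrically using $g_+$. The set $Z_i$ has the same real points as $C_i$. Put
\[\Phi_{i-1}(X_{<i})=\Phi_i\big(X_{<i},g_i(X_{<i})\big)\]
on the large set over which the graph of $g_i$ lies in $C_i$.

The set $Z=\{X:X_{\le i}\in Z_i\text{ for all }i\}$ is a large open cell. The point $\Phi_0$ is joined to each $X\in Z$ by the $n$ successive arcs $t\mapsto\Phi_i(X_{<i},t)$, where $t$ runs from $g_i(X_{<i})$ to $X_i$. On each arc $\theta\le0$ and every coordinate is monotone.

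Choose a real open cell $C'$ in the type of $x$ that lies in $Z$ and avoids the standard part of the boundary of $Z$. Then $Z$ contains every point whose standard part is in $C'$. By elementarity, for each compact definable $Q\subseteq C'$ there are \emph{real} values of the parameters for which the arcs have the properties above and $Z\supseteq Q$.

\emph{Construction of the solution.} For such real data, integrate \eqref{eq:rescaled} along the arcs, starting from $u=0$. Since $\theta\le0$, the quantity $|u|$ is bounded by the integral of $\sum_i|R_i|\,|dX_i|$ along the path, which is at most $\pi n^2c<1$. Applying the Frobenius theorem to one coordinate at a time, we obtain a solution of \eqref{eq:rescaled} on $Z$.

Let $Q$ exhaust $C'$. By the Arzel\`a--Ascoli theorem there is a solution $u$ on $C'$ with $|u|\le1$. It is definable by Fact~\ref{fact:pfaff}(1). Take $f=\delta u$.
\end{proof}
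\end{lemma}

\begin{proposition}\label{prop:nested}
Suppose $\cO\ne K$. Let $x\in\cO^n$ be residually independent and $g(x)\in\cO^m$. Let
\[\omega_j=dY_j-\sum_{l>j}b_{jl}\,dY_l-\sum_ia_{ji}\,dX_i\qquad(1\le j\le m)\]
be regular at $p=(x,g(x))$, with each system $(\omega_1,\dots,\omega_j)$ integrable at $p$. Suppose that the pullbacks of the $\omega_j$ to the graph of $g$ have coefficients in $\co$ at $x$. Then there is $f$ with $f(x)\equiv g(x)$ on whose graph all $\omega_j$ vanish near $x$.
\begin{proof}
We use induction on $m$. Write $\bar Y=(Y_2,\dots,Y_m)$, and likewise $\bar g$. Apply Lemma~\ref{lem:shadow} to the restriction of $\omega_1$ to $\bar Y=\bar g(X)$, in the variable $Y_1-g_1(X)$. We get $f_1$ with $f_1(x)\equiv g_1(x)$ such that $\omega_1$ vanishes on the graph of $(f_1,\bar g)$.

For every $B>\cO$, the form $\omega_1$ is $C^2$ and integrable, with coefficients bounded by $B$, on the box of radius $1/B$ around $p$. This is an $x$-definable condition on $B$, so it holds for some $B\in\cO\cap\dcl(x)$ with $B\ge1$. Regard $B$ as a function of $X$. The condition and the inequality $|f_1-g_1|<1/(2B)$ then hold over a real open cell in the type of $x$.

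Over this cell, integrate $\omega_1=0$ along the rays in the variables $\bar Y$ that start on the graph of $(f_1,\bar g)$. The solutions stay in the box while $|\bar Y-\bar g(X)|<1/(2mB^2)$. By the Frobenius theorem they form an integral hypersurface $Y_1=\varphi(X,\bar Y)$, which is definable by Fact~\ref{fact:pfaff}(1).

The gradient of $\varphi$ is bounded by $B$, so $\varphi\equiv g_1(x)$ at all points congruent to $(x,\bar g(x))$. Differentiating the equation for $\varphi$ shows that $\varphi$ is regular there. The restrictions of $\omega_2,\dots,\omega_m$ to the hypersurface now satisfy the hypotheses with $\bar g$. Induction gives $\bar f$, and we take $f=(\varphi(X,\bar f),\bar f)$.
\end{proof}
\end{proposition}

\subsection{The lifting theorem}

\begin{theorem}\label{thm:lifting}
Let $F$ be solvable over $D$, and let $k\subseteq D$ be good for $\cO$ with $\res k=\res D$. Suppose that for every finite $y\in F$ we can write
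\begin{equation}\label{eq:bounded}
dy=\sum_i\lambda_i\,dz_i\qquad\text{with finite }\lambda_i\in F\text{ and finite }z_i\in D.
\end{equation}
Then there is a good field $k'$ with $k\subseteq k'\subseteq\dcl(k)$ and $\res k'=\res F$.
\begin{proof}
If $\cO=K$, take $k'=F$. Otherwise write $\cO_F=\cO\cap F$ and $\co_F=\co\cap F$. Choose $y\in\cO_F^m$ lifting a $T_0$-basis of $\res F$ over $\res k$. Then $\ell=k\langle y\rangle_0$ lies in $\cO$ and maps isomorphically onto $\res F$. Let $\Lambda=\cO_F\,d_0\cO_F\subseteq\Omega_F^0$. By Lemma~\ref{lem:resind}(4) for $T_0$, we can identify $\Lambda/\co_F\Lambda$ with $\Omega_\ell^0$.

\emph{Reduction of the flag.} Let $(N_j)$ be a flag for $F$ over $D$, and let $\bar N_j\subseteq\Omega_\ell^0$ be the image of $N_j\cap\Lambda$. Torsion-free $\cO_F$-modules are directed unions of free ones. Since $(N_j\cap\Lambda)/(N_{j-1}\cap\Lambda)$ is torsion-free of rank at most $1$, we get $\dim\bar N_j/\bar N_{j-1}\le1$. Since $\Lambda/(N_j\cap\Lambda)$ is torsion-free,
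\[(N_j\wedge\Omega_F^0)\cap(\Lambda\wedge\Lambda)=(N_j\cap\Lambda)\wedge\Lambda.\]
The exterior derivative maps $\Lambda$ into $\Lambda\wedge\Lambda$ and $\co_F\Lambda$ into $\co_F\Lambda\wedge\Lambda$. Hence $\bar N_j$ is integrable. Moreover
\begin{equation}\label{eq:approx}
\text{the image of }\bar N_j\text{ in }\Omega_K\text{ lies in }\co\,d\cO.
\end{equation}

The tuple $y$ is residually independent for $T_0$ with constants from $D$, by Fact~\ref{fact:T0}(3). So Lemma~\ref{lem:resind}(4) for that theory gives $\bar N_0\subseteq\ell\,\Omega_k^0$. By \eqref{eq:approx} and the same lemma for $T$, it follows that $\bar N_0=\ell N_k$. Thus $\Omega_\ell^0/\bar N_0$ has a basis consisting of the differentials of a $\dcl$-basis of $k$ and of the $y_j$. By \eqref{eq:bounded} and \eqref{eq:approx}, the last member of the reduced flag is a complement to the span of the former.

After permuting $y$, Gaussian elimination gives a basis $\omega_1,\dots,\omega_m$ of this last member that is adapted to the flag and has the shape required in Proposition~\ref{prop:nested}. Its coefficients have the form $h(e(x),y)$. Here $x$ is an independent tuple from $k$, $e(x)$ is a $T_0$-independent tuple from $k$, and $h$ is $\cR$-definable. We regard them as functions $h(e(X),Y)$. Apply Lemma~\ref{lem:resind}(1,2) to $x$ in $T$ and to $(e(x),y)$ in $T_0$. It shows that the $\omega_j$ are regular at $(x,y)$. After enlarging $e$, it also shows that the identities expressing integrability hold on an open set containing $(x,y)+\co^{n+m}$.

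\emph{Solving the system.} Each $z_i$ in \eqref{eq:bounded} is congruent to an element of $k$. So, after enlarging $x$, we have $dy_j\in\sum_i\cO\,dx_i+\co\,d\cO$. By Lemma~\ref{lem:resind}(3,4), $y\equiv g(x)$ for some $g$. By \eqref{eq:approx} and regularity, the pullbacks of the $\omega_j$ to the graph of $g$ lie in $\co\,d\cO$. Their coefficients are then in $\co$, by Lemma~\ref{lem:resind}(4).

Proposition~\ref{prop:nested} gives an exact solution $f(x)\equiv y$. Put $k'=k\langle f(x)\rangle_0$. This field lies in $\cO\cap\dcl(k)$ and maps onto $\res F$. The equations $\omega_j=0$ express the $df_j(x)$ as $k'$-linear combinations of the $dx_i$. So $k'$ is differential, and therefore good.
\end{proof}
\end{theorem}

\section{Charts and simple extensions}\label{sec:charts}

\subsection{Fields generated by convergent series}

For a convex subring $\cO$ of $\No$, let $\No_\cO$ be the field of series with support in $\cO^\times$. It is $T_0$-closed, and $\cO=\No_\cO\oplus\co$. Call $x$ a \emph{limit} of a set $S$ if, for some $\cO$, it lies in the closure of $S\cap\No_\cO$ in the ordered field $\No_\cO$.

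\begin{definition}
Let $D\subseteq\No$ be $T_0$-closed and let $A\supseteq\bR$ be a truncation closed subring of $D$. We denote by $\Lim(A,D)$ the smallest additive subgroup of $D$ that contains $1$, is stable under multiplication by $A$ and by $\fM\cap D$, and contains all its limits that lie in $D$.
\end{definition}

The next lemma refines a special case of the truncation theorems of \cite{Dries2} and \cite[Thm.~A]{Freni}. We use the fact that a truncation of $xy$ is a finite sum of products of a segment of $x$ and a segment of $y$ \cite[Lem.~3.3]{MR}. A \emph{segment} is a difference of two truncations.

\begin{lemma}\label{lem:lim}
The group $L=\Lim(A,D)$ is a truncation closed and $T_0$-closed field.
\begin{proof}
As a module over $A[\fM\cap D]$, the group $L$ is generated by $1$ and by limits adjoined in stages. Let $x\in\No_{\cO_1}$ and $y\in\No_{\cO_2}$ be two such limits, with $\cO_2\subseteq\cO_1$. If $x_i\to x$ then $x_iy\to xy$ in $\No_{\cO_1}$. So $L$ is a ring, by induction on the stages.

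The elements of $L$ whose truncations all lie in $L$ form a subring containing $A$ and $\fM\cap D$. If $x_i\to x$, then every proper truncation of $x$ is a truncation of some $x_i$. So this subring is $L$.

Every nonzero element of $L$ has the form $r\fm(1+\varepsilon)$ with $r\in\bR$, $\fm\in\fM\cap D$ and $\varepsilon\in L$ infinitesimal. By Fact~\ref{fact:T0}(1), it remains to show that $\Phi(\varepsilon)\in L$ for every $\cR$-definable analytic germ $\Phi$ and every infinitesimal tuple $\varepsilon\ne0$ from $L$. We use induction on the natural sum of the order types of the supports. Let $\cO$ be the smallest convex subring with $\varepsilon$ in $\No_\cO$. For $\fm$ occurring in $\varepsilon$, let $\varepsilon_0$ consist of the terms above $\fm$. By induction, the Taylor polynomial
\[\sum_{|\alpha|<N}\Phi^{(\alpha)}(\varepsilon_0)(\varepsilon-\varepsilon_0)^\alpha/\alpha!\]
lies in $L\cap\No_\cO$. It differs from $\Phi(\varepsilon)$ by an element $\preceq\fm^N$. As $\fm$ and $N$ vary, this exhibits $\Phi(\varepsilon)$ as a limit.
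\end{proof}
\end{lemma}

\begin{remark}\label{rmk:initial}
In particular the $T_0$-closure of a truncation closed field is truncation closed. By Facts~\ref{fact:T0} and \ref{fact:No}(1), if $D$ is initial and $T_0$-closed and contains the predecessors of $x$, then $D\langle x\rangle_0$ is initial.
\end{remark}

\begin{definition}
A \emph{chart} of $K\models T$ is a $T_0$-closed subfield $D$ with a $T_0$-elementary embedding in $\No$, treated as an inclusion, such that:
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} $D$ is initial;
\item\label{C2} $D$ is closed under $\log$, and the logarithms of $K$ and $\No$ agree on it;
\item\label{C3} for every convex subring $\cO$ of $K$, the field $D_\cO$ of elements of $D$ with support in $\cO^\times$ is good for $\cO$.
\end{enumerate}
\end{definition}

The field $D_\cO$ depends only on $\cO\cap D$, and it maps isomorphically onto $\res D$. It suffices to check \ref{C2} on monomials. By Remark~\ref{rmk:good}, the union of a chain of charts is a chart.

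\subsection{Choice of a generator}

\begin{context}\label{cont:simple}
Until the end of Section~\ref{sec:density}, $E\models T$ is a chart of itself and $K=E\langle a\rangle$ is a proper elementary extension. We call $y\in K\setminus E$ \emph{immediate} if $v(y-c)\in vE$ for all $c\in E$.
\end{context}

\begin{lemma}\label{lem:generator}
After changing $a$, there is a $T_0$-closed subfield $D_*\ni a$ of $K$, embedded in $\No$ over $E$ so that \ref{C1} and \ref{C2} hold, of one of the following types.
\begin{enumerate}[label=(\roman*)]
\item $D_*=E\langle a\rangle_0$, the series $a$ has no last term, and its proper truncations lie in $E$.
\item $K$ has no immediate element, and $D_*=E\langle\fn_0,\fn_1,\dots\rangle_0$ with $a=\fn_0$. The $\fn_j$ are infinite monomials with values $\bQ$-independent over $vE$, and $\log\fn_j=c_j+r_j\fn_{j+1}$ with $c_j\in E$ and $r_j\in\bR^\times$.
\end{enumerate}
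\begin{proof}
If $K$ has an immediate element, take it as $a$ and send it to the simplest element of its cut. Remark~\ref{rmk:initial} gives (i), and there are no new monomials.

Otherwise take $a$ positive and infinite with $va\notin vE$. The simplest element $\fn_0$ of its cut is a monomial. By model completeness, $a\mapsto\fn_0$ extends to an embedding of the $(\cR,\exp)$-definable closure of $E(a)$, inside which we work.

Suppose that $\fn_0,\dots,\fn_j$ are constructed, that $D_j=E\langle\fn_0,\dots,\fn_j\rangle_0$ is initial, and that $\fn_0^\dagger\succ\dots\succ\fn_j^\dagger$. Put $D_{-1}=E$. Since $\log\fn_j$ is not immediate, it has the form $c+r_j\fn_{j+1}+\varepsilon$, where $c\in E$ is a truncation, $\fn_{j+1}\notin E$ is an infinite monomial and $\varepsilon\prec\fn_{j+1}$. By Remark~\ref{rmk:indep}, $\fn_{j+1}^\dagger\asymp\fn_j^\dagger/\fn_{j+1}\prec\fn_j^\dagger$, and so $v\fn_{j+1}\notin vD_j$.

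Let $\fp$ be a monomial of least birthday in $D_j\setminus D_{j-1}$. By Fact~\ref{fact:No}(3), all predecessors of $\log\fp$ lie in $D_j$. Write $\fn_j=\fm\fp^q$ with $\fm\in D_{j-1}$ and $q\in\bQ^\times$. Then $\log\fm\in E+\sum_{i\le j}\bR\fn_i$, so $\fn_{j+1}$ occurs in $\log\fp$. It is the last monomial there, since the proper truncations of $\log\fp$ lie in $D_j$. Thus $\varepsilon$ is a segment of $\log\fm$. As $\fn_i\succ\fn_{j+1}$ for $i\le j$, we get $\varepsilon\in E$. Finally $D_{j+1}=D_j\langle\log\fp\rangle_0$ is initial by Remark~\ref{rmk:initial}.
\end{proof}
\end{lemma}

We fix such $a$ and $D_*$.

\begin{definition}
In type (i), a \emph{test element} is an element $s=(a-c)/\fm$, where $c$ is a proper truncation of $a$ and $\fm$ is the next monomial. We put $A=E[a]$ and $W=\{u\in K:u\prec a-c\text{ for all }c\in E\}$.

In type (ii), the test elements are the $s=1/\fn_j$. We put $A=E$ and $\psi_j=\fn_j^\dagger$.
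\end{definition}

In both types $A$ is truncation closed and its monomials lie in $E$. Each test element $s$ is finite, and $s'$ is a real multiple of a monomial. In type (ii) we have $\psi_j=r_j\fn_{j+1}\psi_{j+1}$, so $\psi_j^\dagger-\psi_{j+1}^\dagger=\psi_{j+1}$.

\begin{lemma}\label{lem:tests}
\leavevmode
\begin{enumerate}
\item In type (i), every $u\in W$ satisfies $u\preceq m$ for some $m\in W\cap E$.
\item In type (ii), no $b\in K$ satisfies $b-\psi_j^\dagger\prec\psi_j$ for all $j$.
\item Let $vg\notin vE$. In type (i), $g^\dagger\succeq1/m$ for some nonzero $m\in W\cap E$. In type (ii), $g^\dagger\succeq\psi_j$ for some $j$.
\item Every finite $f\in K$ satisfies $f'\preceq s'$ for some test element $s$.
\item If $\cO$ is a convex subring of $K$ with $\res K\ne\res E$, then some test element has support in $\cO^\times$.
\end{enumerate}
\begin{proof}
By Proposition~\ref{prop:flags}(1) and Fact~\ref{fact:T0}(3), every finite subset of $K$ lies in a field $F\supseteq E$ closed under $d/da$ with $\dim_\bQ(vF/vE)<\infty$.

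(1) Let $u$ be a counterexample. Then $vu\notin vE$. By Lemma~\ref{lem:mv}(1), $u'\prec1$, so $u_1=1/u^\dagger\succ u$. By Lemma~\ref{lem:mv}(3) applied to the test elements, $u_1\in W$. So $u_1$ is again a counterexample. Iterating gives infinitely many elements of one field $F$ as above, whose values are independent over $vE$ by Remark~\ref{rmk:indep}. This is absurd.

(2) Such a $b$ satisfies $b-\psi_j^\dagger\sim-\psi_{j+1}$. Take $F$ as above containing $b$ and $\fn_0$. If $h\in F$ and $h\asymp\fn_j$, then Remark~\ref{rmk:indep} gives $h^\dagger\asymp\psi_j$ and $h^{\dagger\dagger}-\psi_j^\dagger\prec\psi_{j+1}$. Hence $h^\dagger/(b-h^{\dagger\dagger})\asymp\fn_{j+1}$. So all $v\fn_j$ lie in $vF$, which is absurd.

(3) In type (i), $1/g^\dagger\in W$ by Lemma~\ref{lem:mv}(3), and (1) applies. In type (ii), if $g^\dagger\prec\psi_j$ for all $j$, then $b=g^{\dagger\dagger}$ contradicts (2), by Lemma~\ref{lem:mv}(4).

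(4) Assume $f\notin E$. If the claim fails in type (i), then $1/f'\in W$, so $a'\preceq(mf)'$ for some $m\in W\cap E$. Lemma~\ref{lem:mv}(1) gives $a\in E+W$, which is false. In type (ii) we may subtract a constant and assume that $f\prec1$ and $vf\notin vE$. By (3), $\fn_j'\preceq(\log|f|)'$ for some $j$, so $\fn_j\preceq\log|f|\prec1/f$ by Lemma~\ref{lem:mv}(1). Thus $f=hs$ with $s=1/\fn_j$ and $h$ finite, and $f'\preceq s'$ by Lemma~\ref{lem:mv}(3).

(5) By (4) and Lemma~\ref{lem:mv}(1), some test element $s$ is not in $E+\co$. Its proper truncations lie in $E$, so none of its monomials lies in $\co$.
\end{proof}
\end{lemma}

\begin{definition}
A chart $D$ of $K$ is \emph{admissible} if it extends $D_*$, satisfies $D=\Lim(A,D)$, and has $\dim(D_\cO/E_\cO)\le1$ for all $\cO$.
\end{definition}

Unions of chains of admissible charts are admissible.

\begin{lemma}\label{lem:exp}
The field $D_*$ is an admissible chart. If an admissible chart $D$ is not closed under $\exp$, then for some $g\in D$ the field $D\langle\exp g\rangle_0$ is a larger admissible chart.
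\begin{proof}
We first make an observation. Suppose $D'$ is the $T_0$-closure of a chart $D$ and some monomials. Then $D'_\cO$ is the $T_0$-closure of $D_\cO$ and the monomials of $D'$ in $\cO^\times$. To see this, adjoin those monomials first, then monomials with independent $\cO$-values, and use Fact~\ref{fact:T0}(3).

Lemma~\ref{lem:lim} gives $D_*=\Lim(A,D_*)$. Fix $\cO$ and put $k=(D_*)_\cO$. If $k\ne E_\cO$, then $k$ contains a test element $s$, and $s\notin E+\co$. In type (i), $k=E_\cO\langle s\rangle_0$ by Fact~\ref{fact:T0}(3). In type (ii), take $s=1/\fn_i$ with $i$ minimal. The logarithm of each monomial of $k$ lies in $E_\cO+\sum_{j\ge i}\bR\fn_j$, and $r_j\,d\fn_{j+1}=d\fn_j/\fn_j-dc_j$ with $c_j\in E_\cO$ for $j\ge i$. So in both types $dk\subseteq k\,dE_\cO+k\,ds$. By Lemma~\ref{lem:resind}(3), $k$ is good, of dimension $1$ over $E_\cO$.

For the second assertion, take $g\in D$ of least birthday with $\exp g\notin D$. Then $g$ is purely infinite. By \ref{C2}, its exponentials in $K$ and in $\No$ realize the same cut over $D$. So the embedding extends to $D'=D\langle\exp g\rangle_0$, and \ref{C2} persists. The image is initial by Fact~\ref{fact:No}(2) and Remark~\ref{rmk:initial}, and $D'=\Lim(A,D')$ by Lemma~\ref{lem:lim}. Each monomial of $D'_\cO$ has its logarithm in $D_\cO$. So $D'_\cO$ is differential and lies in $\dcl(D_\cO)$.
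\end{proof}
\end{lemma}

\section{The density theorem}\label{sec:density}

In this section $D$ is an admissible chart of $K$ that is closed under $\exp$. Our aim is the following.

\begin{theorem}\label{thm:density}
If $D\neq K$, then there are a field $F$ solvable over $D$ and a convex subring of $F$ for which $\res D$ is a proper dense subfield of $\res F$.
\end{theorem}

The main obstacle is an element whose approximations from $D$ improve by ever smaller amounts, as the partial sums of $\sum_nx^{1/n}$ do. We show that such an element would approximately satisfy a first order linear equation, and that this is impossible.

\subsection{Logarithms and blocks}

\begin{lemma}\label{lem:logs}
Every element of $K$ lies in a field $F$ solvable over $D$ such that every $f\in F^\times$ satisfies $f\asymp\exp g$ for some $g\in F$.
\begin{proof}
Start with any solvable $F$ containing the element. Since $vF/vD$ has finite dimension, it suffices to show that adjoining a logarithm to $F$ does not enlarge $vF$. By Fact~\ref{fact:T0}(4), it is enough to exclude an element $g\in K$ with $g'\in F$ and $vg\notin vF$.

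By Lemma~\ref{lem:tests}(3), there is $h\in D$ with $vh\notin vE$ and $h^\dagger\preceq g^\dagger$, namely $\exp(a/m)$ or $\fn_j$. By Lemma~\ref{lem:mv}(4),
\[(g'/h^\dagger)^\dagger=g^\dagger+(g^\dagger/h^\dagger)^\dagger\sim g^\dagger.\]
The left side lies in $F$. Hence $vg=v(g'/g^\dagger)\in vF$, a contradiction.
\end{proof}
\end{lemma}

An \emph{$\cO$-block} is a coset of $\fM\cap D_\cO$ in $\fM\cap D$. Let $\pi_\fn:D\to\fn D_\cO$ keep the terms in the block of $\fn$. This map is $D_\cO$-linear.

\begin{lemma}\label{lem:blocks}
Suppose that $D_\cO$ contains a test element $s$, and take derivatives with respect to $s$. If $\fn\in D$ is a monomial with $\fn^\dagger\in\cO$, then $\fn^\dagger\in D_\cO$ and $\pi_\fn(x')=\pi_\fn(x)'$ for all $x\in D$.
\begin{proof}
For every $\cO_1\supseteq\cO$, the field $D_{\cO_1}$ is closed under $d/ds$, because it is differential and $\dim(D_{\cO_1}/E_{\cO_1})=1$. Suppose $\fn^\dagger\in\cO_1$. By Lemma~\ref{lem:mv}(2), $\log\fn\in E+\cO_1$. Since $\log\fn$ is purely infinite, it lies in $E+D_{\cO_1}$. So $\fn^\dagger\in D_{\cO_1}$. This proves the first claim and reduces the second to $\pi=\pi_1$.

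Consider first $x=c\fm$, with $c\in E$ and $\fm$ a monomial. If $\fm^\dagger\in\cO$, then $\pi(x)\in E\fm$, and both $\pi(x')$ and $\pi(x)'$ equal $\fm^\dagger\pi(x)$. Otherwise let $\cO_1$ be the convex ring generated by $\cO$ and $\fm^\dagger$. Each monomial $\fp$ occurring in $\fm^\dagger$ lies in $\cO_1^\times$. Applying Lemma~\ref{lem:small} to a high root of $\fp^{\pm1}$ gives $\fp^\dagger\prec\fm^\dagger$. So every monomial of $x$ or of $x'=c\fm\fm^\dagger$ has logarithmic derivative $\sim\fm^\dagger$, and is therefore not in $\cO^\times$. Thus $\pi(x)=\pi(x')=0$.

By the Leibniz rule, the identity $\pi(x')=\pi(x)'$ holds on the ring $B$ generated by $E$, $D_\cO$ and $\fM\cap D$. This ring contains $A$. Let $S$ be the set of $x\in D$ such that the identity holds on $Bx$. Since $D=\Lim(A,D)$, it suffices to show that $S$ contains its limits in each $D_{\cO_1}$.

This is clear if $D_{\cO_1}\subseteq D_\cO$. Otherwise fix $q\in B$. For $x\in D_{\cO_1}$, the elements $\pi(qx)$, $\pi(q'x)$ and $\pi(qx')$ depend only on the parts of $q$ and $q'$ that lie in $D_{\cO_1}$. For finite $x$ we have $x'\in\sqrt{|x|}\,\cO$. So all three vanish for $x$ in a neighbourhood of $0$ in $D_{\cO_1}$. By additivity the identity passes to limits.
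\end{proof}
\end{lemma}

\subsection{Stuck elements and slopes}

\begin{context}\label{cont:stuck}
Let $F$ be solvable over $D$. Let $\cO\ne F$ be a convex subring of $F$ with $\cO=k+\co$, where $k=D_\cO$. Let $w:F^\times\to\Gamma$ be its valuation, and $\hat\Gamma$ the completion of the ordered group $\Gamma$. We say that $y\in F$ is \emph{stuck at} $\gamma\in\hat\Gamma$ if $\gamma$ is the supremum of $\{w(y-c):c\in D\}$ and is not attained.
\end{context}

\begin{proposition}\label{prop:stuck}
No element of $F$ is stuck.
\end{proposition}

The proof occupies this subsection and the next. Assume throughout that some element is stuck. The letter $\delta$ ranges over positive elements of $\hat\Gamma$.

If $y$ is stuck at $\gamma$, then each $y-c$ is $\asymp$ to some $m\in D$. So $\gamma$ is in the closure of $wD$, and $wD$ has arbitrarily small positive elements. For each $\delta$, a suitable $y_1=(y-c)/m$ is finite and satisfies $w(y_1-e)<\delta$ for all $e\in D$. This has two consequences.

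First, by Lemma~\ref{lem:tests}(5),
\begin{equation}\label{eq:active}
D_{\cO_1}\text{ contains a test element for every convex subring }\cO_1\supsetneq\cO\text{ of }F.
\end{equation}
Second, Lemma~\ref{lem:mv}(1) gives $g'\prec y_1'$ whenever $wg\ge\delta$. Take $\delta\in\Gamma$ and use \eqref{eq:trick} with $w\varepsilon=2\delta$. We get $w(h')\ge w(y_1')-2\delta$ for all $h\in\cO$. Hence
\[\gamma_0=\inf\{w(h'):h\in\cO\}\]
exists in $\hat\Gamma$. By Lemma~\ref{lem:tests}(4), it is also the infimum of $w(s')$ over the test elements. Taking $h=|f|^{\pm1/N}$, we obtain
\begin{equation}\label{eq:dagger}
w(f^\dagger)\ge\gamma_0-|wf|/N\qquad(f\in F^\times,\ N\ge1).
\end{equation}

\begin{definition}
An element $b\in F$ is a \emph{slope} of $\gamma\in\hat\Gamma$ if for every $\delta$ there is $f\in F^\times$ with $|wf-\gamma|<\delta$ and $w(b-f^\dagger)>\gamma_0-\delta$.
\end{definition}

By \eqref{eq:dagger}, a slope satisfies $w(b-f^\dagger)\ge\gamma_0-|wf-\gamma|/N$ for all $f$ and $N$. The element $f^\dagger$ is a slope of $wf$. Slopes can be added and subtracted. The slopes of $\gamma$, if there are any, form a coset of $\{b:wb\ge\gamma_0\}$.

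We distinguish three cases.
\begin{enumerate}[label=(\Roman*)]
\item $k\ne E_\cO$. Then $k$ contains a test element $s$. In this case we take all derivatives with respect to $s$, so that $\gamma_0=0$.
\item $k=E_\cO$ and the type is (i). Then $-\gamma_0=\sup_{c\in E}w(a-c)$, and the supremum is not attained.
\item $k=E_\cO$ and the type is (ii). Then $\fn_j\notin\cO$, and $w\fn_j\to0$ by \eqref{eq:active} and $\fn_{j+1}\preceq\log\fn_j$. Since $w\psi_j\le\gamma_0\le w(\psi_j/\fn_j)$, the values $w\psi_j$ increase strictly to $\gamma_0$.
\end{enumerate}

\begin{remark}\label{rmk:gamma0}
In cases (I) and (II), $0$ is a slope of $\gamma_0$. In case (III), $\gamma_0$ has no slope, since a slope would contradict Lemma~\ref{lem:tests}(2). If $\gamma_0\in\Gamma$, then $\gamma_0\in wE$; in case (II) this follows from Lemma~\ref{lem:tests}(1).
\end{remark}

Call $b_0$ \emph{homogeneous} if $b_0=0$, or if $b_0\in\fm k$ for a monomial $\fm\in E$ with $w\fm=\gamma_0$. By Remark~\ref{rmk:gamma0}, if $wb\ge\gamma_0$ then $w(b-b_0)>\gamma_0$ for some homogeneous $b_0$.

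\begin{lemma}\label{lem:linear}
Let $\gamma$ lie in the closure of $wD$ and have slope $0$. Put $\gamma_1=\gamma+\gamma_0$. Let $b_0$ be homogeneous, $Lx=x'-b_0x$, and $r\in D$. Suppose that for every $\delta$ there is $c\in D$ with $w(r-Lc)>\gamma_1-\delta$. Then there is $c\in D$ with $w(r-Lc)\ge\gamma_1$.
\begin{proof}
Let $\cA$ be the additive group generated by the products $cu\fn$, where $c\in A$, $u\in k$, and $\fn\in D$ is a monomial such that $\fn^\dagger$ is a slope of $\gamma_1$. For $\cO_1\supsetneq\cO$, let $\Delta_1$ be the convex hull of $w(\cO_1^\times)$ in $\hat\Gamma$. Let $[x]_{\cO_1}$ be the sum of the terms of $x$ whose value lies in $\gamma_1+\Delta_1$ and is less than $\gamma_1$. The map $[\,\cdot\,]_{\cO_1}$ replaces $c$ by one of its segments in $cu\fn$, so it preserves $\cA$.

\emph{Step 1: for every $x\in D$ there is $\cO_1\supsetneq\cO$ with $[x]_{\cO_1}\in\cA$.}

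Let first $x=cu\fn$ with $c\in A$, $u\in k$ and $\fn$ any monomial. Suppose $[x]_{\cO_1}\ne0$ for all $\cO_1$. Then $w\fn+wE$ meets every $\gamma_1+\Delta_1$. If there is no smallest $\Delta_1$, this says directly that $\fn^\dagger$ is a slope of $\gamma_1$. If there is a smallest one, it is archimedean, and the same follows from \eqref{eq:dagger}. So the claim holds on the ring $B$ generated by $A$, $k$ and $\fM\cap D$.

Let $S$ be the set of $x$ such that the claim holds on $Bx$. It suffices to show that $S$ contains any $x$ that is a limit of elements $x_i\in S$ in some $D_{\cO_2}$. This is clear if $D_{\cO_2}\subseteq k$. Otherwise, for $q\in B$, the element $[q(x-x_i)]_{\cO_2}$ depends on a single $\cO_2$-block of $q$, and it vanishes when $x_i$ is close enough to $x$. Then any $\cO_1\subseteq\cO_2$ that works for $qx_i$ works for $qx$.

\emph{Step 2: we may assume $r\in\cA$.}

Take $\cO_1$ for $r$ as in Step 1. Take a test element $s\in D_{\cO_1}$, in case (I) the one already chosen. By Lemma~\ref{lem:small}, $w(s')\in\gamma_0+\Delta_1$. Let $\fn\in D$ be a monomial with $w\fn\in\gamma+\Delta_1$. Then $\fn^\dagger/s'\in\cO_1$, because $0$ is a slope of $\gamma$, and $b_0/s'\in D_{\cO_1}$. Let $\pi$ and $\tilde\pi$ be the projections on the $\cO_1$-blocks with values in $\gamma+\Delta_1$ and in $\gamma_1+\Delta_1$. By Lemma~\ref{lem:blocks}, $\tilde\pi L=L\pi$.

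Choose $c$ with $w(r-Lc)>\gamma_1-\delta$ for some $\delta\in\Delta_1$, and put $c_1=c-\pi c$. Then $r-Lc_1=(r-Lc)+L\pi c$ has no terms above the second block, and $\tilde\pi(r-Lc_1)=\tilde\pi r$. So $w(r-Lc_1-[r]_{\cO_1})\ge\gamma_1$, and we can replace $r$ by $[r]_{\cO_1}$.

\emph{Step 3: conclusion.}

In case (III), $\gamma_1$ has no slope, so $r=0$. In the other cases $0$ is a slope of $\gamma_1$, so the monomials $\fn$ in the definition of $\cA$ satisfy $w(\fn^\dagger)\ge\gamma_0$.

In case (II), choose $e\in E$ with $w(\fn^\dagger-e)>\gamma_0$. Apply Lemma~\ref{lem:mv}(2) with a test element $s$ for which $w(s')$ is close to $\gamma_0$. It gives $\log\fn-ea\in E+\co$. So $\log\fn$ is a truncation of an element of $E+Ea$. This space is truncation closed, whence $\fn^\dagger\in E$. Now $L(p\fn)=(p'+(\fn^\dagger-b_0)p)\fn$ with $\fn^\dagger-b_0\in E$, so $L$ maps $E[a]\fn$ onto itself. Hence $r\in L(D)$.

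In case (I), $A$ lies in the ring generated by $E$ and $k$. Write $r=\sum_\fn r_\fn$, where $r_\fn$ is in the $E$-span of $k\fn$ and the values $w\fn$ are distinct modulo $wE$. The operator $L$ acts $E_\cO$-linearly on $k\fn$. Write $r_\fn=\sum_ic_ih_i$ with $c_i\in E$ and $h_i\in k\fn$, in such a way that $h_i\in L(k\fn)$ for $i\in I$ and the other $h_i$ are $E_\cO$-independent modulo $L(k\fn)$.

Let $\fm\in E$ be a monomial with $w(\fm\fn)<\gamma_1$, and choose $c$ with $w(r-Lc)>w(\fm\fn)$. Lemma~\ref{lem:blocks} for $\cO$-blocks gives
\[\sum_i\pi_\fm(c_i)h_i=\pi_{\fm\fn}(r)=L\pi_{\fm\fn}(c)\in\fm L(k\fn).\]
So $\pi_\fm(c_i)=0$ for $i\notin I$. This means that $w(c_ih_i)\ge\gamma_1$ for $i\notin I$, while $\sum_{i\in I}c_ih_i\in L(D)$.
\end{proof}
\end{lemma}

\subsection{Reduction to linear equations}

We now use the flag. Let $\Omega=\Omega_F^0/F\Omega_D^0$, write $d$ for the differential $F\to\Omega$, and let $0=N_0\subseteq\dots\subseteq N_r=\Omega$ be the image of a flag for $F$ over $D$. Put $\Lambda=\cO\,d\cO$ and $\Omega^{>\gamma}=\bigcup_{wf>\gamma}f\Lambda$.

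The Lie derivative $\cL(u\,dh)=u'\,dh+u\,d(h')$ acts on $\Omega$. By Cartan's formula it preserves each $N_j$, since the members of the flag are integrable and their forms vanish on our derivation. If $\phi\in D$ and $w\phi\le\gamma_0$, then $d(h')=\phi\,d(h'/\phi)\in\phi\Lambda$ for $h\in\cO$. Hence
\begin{equation}\label{eq:lie}
(\cL-f^\dagger)(f\Lambda)\subseteq\Omega^{>wf+\gamma_0-\delta}\qquad\text{for all }f\in F^\times\text{ and all }\delta.
\end{equation}

\begin{lemma}\label{lem:reduction}
Let $y$ be stuck at $\gamma$, and let $j=j(y)$ be least with $dy\in N_j+\Omega^{>\gamma}$. Then $j\ge1$. Moreover $\gamma$ has a slope $b$ such that
\[d(y'-b_0y)\in N_{j-1}+\Omega^{>\gamma+\gamma_0}\qquad\text{whenever }b_0\in D\text{ and }w(b-b_0)>\gamma_0.\]
\begin{proof}
Suppose $j=0$. Then $dy=\sum_i\varepsilon_i\,dh_i$ with $|h_i|\le1$ and $|\varepsilon_i|<\tau$, for some $\tau\in D$ with $w\tau>\gamma$. Extend $y$ to a tuple that is $T_0$-independent over $D$ and defines these elements. As in Lemma~\ref{lem:resind}(4), we can replace the additional coordinates by elements of $D\langle y\rangle_0$. This gives a finite $h\in D\langle y\rangle_0$ with $1\preceq\tau\,dh/dy$. By Lemma~\ref{lem:mv}(1) for $T_0$, we get $y-c\preceq\tau$ for some $c\in D$, which is false.

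Write $dy=\omega+\omega_1$ with $\omega\in N_j\setminus N_{j-1}$ and $\omega_1\in\Omega^{>\gamma}$. Then $\cL\omega=b\omega+\eta$ with $b\in F$ and $\eta\in N_{j-1}$. Let $c,f\in D$ with $f\asymp y-c$, and put $\delta=\gamma-wf$. Then $\omega\in f\Lambda$. If $w(b-f^\dagger)<\gamma_0-\delta$, then \eqref{eq:lie} gives $\omega+\eta/(b-f^\dagger)\in\Omega^{>\gamma}$, against the minimality of $j$. As $\delta$ can be arbitrarily small, $b$ is a slope of $\gamma$.

Finally,
\[d(y'-b_0y)=\eta+(b-b_0)\omega+(\cL-b_0)\omega_1.\]
The second summand lies in $\Omega^{>\gamma+\gamma_0}$, because $\omega\in\Omega^{>\gamma-\delta}$ for all $\delta$. For the third, let $\omega_1\in f\Lambda$ with $wf=\gamma+\delta$. Then $w(b_0-f^\dagger)\ge\gamma_0-\delta/2$, and \eqref{eq:lie} applies.
\end{proof}
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:stuck}]
Let $G$ be the set of $\gamma\in\hat\Gamma$ that have a slope of the form $h^\dagger$ with $h\in D^\times$.

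\emph{Step 1: no element is stuck at a point of $G$.}

Otherwise choose $y$ stuck at $\gamma\in G$ with $j(y)$ minimal, and take $b$ as in Lemma~\ref{lem:reduction}. Replacing $y$ by $y/h$ with $h\in D^\times$ preserves $j(y)$ and replaces $b$ by $b-h^\dagger$. So we may assume that $0$ is a slope of $\gamma$, and that $w(b-b_0)>\gamma_0$ with $b_0$ homogeneous. We may further assume that either $b_0=0$, or $w(b_0-h^\dagger)\le\gamma_0$ for all $h\in D^\times$. Put $Lx=x'-b_0x$ and $\gamma_1=\gamma+\gamma_0$.

If $w(y-c)=\gamma-\delta$, then $w(Ly-Lc)\ge\gamma_1-2\delta$, since $b_0$ is a slope of $\gamma$. The element $Ly$ is not stuck at $\gamma_1$. In case (III) this is because $\gamma_1$ has no slope. In the other cases $\gamma_1\in G$, and we would have $j(Ly)<j(y)$. So there is $r\in D$ with $w(Ly-r)\ge\gamma_1$. By Lemma~\ref{lem:linear}, after subtracting an element of $D$ from $y$ we have
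\[w(Ly)\ge\gamma_1.\]

Suppose $b_0\ne0$. Since $wy<\gamma$, we have $w(y^\dagger-b_0)>\gamma_0$. Choose $h\in D$ with $y/h\in1+\co$. By \eqref{eq:dagger}, derivatives of elements of $\co$ have value greater than $\gamma_0$. So $w(h^\dagger-b_0)>\gamma_0$, a contradiction.

Thus $b_0=0$ and $w(y')\ge\gamma_1$. We reach a contradiction by finding $c\in D$ with $w(y-c)\ge\gamma$. In case (I), and whenever $w(y')>\gamma_1$, such a $c$ is given by Lemma~\ref{lem:mv}(2) with a suitable test element. In case (III) the inequality is always strict, as $\gamma_1\notin\Gamma$.

There remains case (II) with $w(y')=\gamma_1$. If $v(y')\in vE$, then $w((y-ea)')>\gamma_1$ for some $e\in E$, and the previous argument applies to $y-ea$. Otherwise Lemma~\ref{lem:tests}(3) gives $m\in W\cap E$ with $y'\preceq(my')'$. By Lemma~\ref{lem:mv}(1), $y-c\preceq my'$ for some $c\in E$. Since $wm\ge-\gamma_0$, we get $w(y-c)\ge\gamma$.

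\emph{Step 2: if $y$ is stuck at $\gamma$, then $\gamma\in G$.}

No element is stuck at $\gamma_0$. This follows from Step 1 in cases (I) and (II), and from Lemma~\ref{lem:reduction} in case (III).

Let $b$ be a slope of $\gamma$. For every $\delta$ there is a positive $f\in D$ with $w(b-f^\dagger)>\gamma_0-\delta$. As $b$ is not stuck at $\gamma_0$, there is $r\in D$ with $w(b-r)\ge\gamma_0$. Since $f^\dagger=(\log f)'$ and $\log f\in D$, we can apply Lemma~\ref{lem:linear} with $b_0=0$ and with $0$ in place of $\gamma$. It gives $g\in D$ with $w(r-g')\ge\gamma_0$. So $(\exp g)^\dagger$ is a slope of $\gamma$.

The two steps together show that no element is stuck.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:density}}

Take $F\ne D$ as in Lemma~\ref{lem:logs}. Consider the convex subrings of $F$ for which $\res F=\res D$. The ring of finite elements is one of them. Let $\cO$ be their union.

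Given $y\in\cO$ and $m\in\cO^\times$, one of these rings contains $y$ and $1/m$, so $y-c\prec m$ for some $c\in D$. Thus $\res D$ is dense in $\res F$ for $\cO$, and we are done if the two differ. Assume they are equal. We are then in Context~\ref{cont:stuck}.

\emph{Claim.} If $f\in F^\times$ and $wf\in wD+\Delta$ for every nonzero convex subgroup $\Delta$ of $\Gamma$, then $vf\in vD$.

To see this, take $g\in F$ with $\exp g\asymp f$. For positive $m\in D$ we have $w(g-\log m)\ge-|w(f/m)|/N$ for all $N$. Whether or not there is a smallest $\Delta$, it follows that for every $\delta$ some $c\in D$ has $w(g-c)>-\delta$. By Proposition~\ref{prop:stuck}, $g\in D+\cO=D+\co$. As $D$ is closed under $\exp$, the claim follows.

Note also that if $v(y-c)\in vD$, then $w(y-c)$ is not the maximum of $w(y-D)$, because $\cO=k+\co$.

Suppose first that there is a smallest convex subring $\cO_1\supsetneq\cO$. Its group $\Delta_1=w(\cO_1^\times)$ is archimedean. By the choice of $\cO$ there are elements $y\in\cO_1\setminus(D+\co_1)$. For each of them, the set $\{w(y-c):c\in D\cap\cO_1\}$ lies in $\Delta_1$, and has no maximum by the claim. It is unbounded in $\Delta_1$, since $y$ is not stuck. So $\cO_1$ is as required.

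Suppose now that there is no smallest such ring. For $\cO_1\supsetneq\cO$, let $t(\cO_1)\ge1$ be the $T_0$-dimension of $\res F$ over $\res D$. By Fact~\ref{fact:T0}(3), $t$ is finite and nondecreasing. Choose $\cO_1$ with $t(\cO_1)$ minimal, and choose $y\in\cO_1\setminus(D+\co_1)$.

Let $\cO\subsetneq\cO_2\subseteq\cO_1$. The residue dimension of $F$ over $D\langle y\rangle_0$ is $t(\cO_1)-1$ for $\cO_1$, so it is at most that for $\cO_2$. Hence $D\langle y\rangle_0$ enlarges the residue field of $D$ for $\cO_2$. By Fact~\ref{fact:T0}(4), $(y-c)/m\in\cO_2\setminus(D+\co_2)$ for some $c,m\in D$. So a final segment of $w(y-D)$ lies in $wm+w(\cO_2^\times)$.

Since $\cO_2$ can be arbitrarily close to $\cO$, the set $w(y-D)$ has a supremum in $\hat\Gamma$. By the claim the supremum is not attained. Thus $y$ is stuck, contradicting Proposition~\ref{prop:stuck}. \qed

\section{The Mourgues--Ressayre construction for the Pfaffian closure}\label{sec:MR}

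\begin{proposition}\label{prop:step}
In Context~\ref{cont:simple}, let $D\ne K$ be an admissible chart closed under $\exp$.
\begin{enumerate}
\item There are a convex subring $\cO$ of $K$ and a good field $k'$ such that $k=D_\cO$ is cofinal in $\cO$, $k\subsetneq k'\subseteq\dcl(k)$, and $k$ is dense in $k'$.
\item For any such $k'$, the field $D'=\dcl_0(Dk')$ is an admissible chart, for an embedding that sends each element of $k'$ to the corresponding limit of $k$ in $\No_\cO$.
\end{enumerate}
Consequently the embedding of $E$ extends to one that makes $K$ a chart of itself.
\begin{proof}
(1) Take $F$ and $\cO$ from Theorem~\ref{thm:density}. Condition \eqref{eq:bounded} holds by Lemmas~\ref{lem:tests}(4) and \ref{lem:interp}. Apply Theorem~\ref{thm:lifting}.

(2) Adjoin a $T_0$-basis of $k'$ over $k$, one element $u$ at a time. Since $u$ is a limit of $k$, it determines a series in $\No_\cO$ whose proper truncations lie in $k$. This series realizes the cut of $u$ over the current field, so the embedding extends. By Fact~\ref{fact:T0}(4), adjoining $u$ adds no monomials, and it adds no residues for any $\cO_1$ with $D_{\cO_1}\subsetneq k$.

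By Lemma~\ref{lem:lim}, $D'=\Lim(A,D')$ and $D'$ is truncation closed. Since $D'$ has the same monomials as $D$, conditions \ref{C1} and \ref{C2} hold. If $D_{\cO_1}\subsetneq k$, then $D'_{\cO_1}=D_{\cO_1}$. Otherwise $\cO_1\supseteq\cO$, and $D'_{\cO_1}=\dcl_0(D_{\cO_1}k')$ by Fact~\ref{fact:T0}(3). This field is differential and lies in $\dcl(D_{\cO_1})$. So it is good, of the same dimension over $E_{\cO_1}$.

For the last assertion, start from $D_*$ and alternate Lemma~\ref{lem:exp} with (1) and (2), taking unions at limit stages.
\end{proof}
\end{proposition}

\begin{theorem}\label{thm:main}
There is an expansion of $\No$ to a model of $T$ that is the union of an elementary chain of submodels, each a chart of itself under the inclusion. Every such expansion has the properties stated in Theorem~\ref{thm:A}.
\begin{proof}
The model $\cP$ is a chart of itself. Suppose that $E_\alpha\subseteq\No$ has been given a $T$-structure for which it is a chart of itself. Take $x\in\No\setminus E_\alpha$ of least birthday. It is the simplest element of its cut. Apply Proposition~\ref{prop:step} to a simple extension of $E_\alpha$ realizing this cut. The image $E_{\alpha+1}$ is initial and realizes the cut, so it contains $x$. Take unions at limit stages. The chain exhausts $\No$, since the numbers of bounded birthday form a set. The resulting structure extends the given one, by \ref{C2}.

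Fix such an expansion. For each convex subring $\cO$ of $\No$, the field $\No_\cO$ is differential and its independent tuples are residually independent. Hence every initial elementary substructure $E$ is a chart of itself. We claim that every simple extension $K$ of such an $E$ is isomorphic over $E$ to an initial elementary substructure.

Choose $a$ and $D_*$ as in Lemma~\ref{lem:generator}. By o-minimality we can identify $K$ with the definable closure in $\No$ of $E$ and the image of $a$. The embedding of $D_*$ then becomes the inclusion. Let $D\subseteq K$ be maximal among the admissible charts whose embedding is the inclusion. By Lemma~\ref{lem:exp}, $D$ is closed under $\exp$. Suppose $D\ne K$, and take $\cO$, $k$ and $k'$ as in Proposition~\ref{prop:step}(1).

For $y\in k'$, let $\hat y$ be the element of $\No_\cO$ congruent to $y$. By Fact~\ref{fact:T0}(2), $y\mapsto\hat y$ is a $T_0$-elementary embedding over $k$. Let $x$ be an independent tuple from $k$ with $y\in\dcl(x)$. The tuple $(x,\hat y)$ lies in $\No_\cO$ and is not residually independent. So $\hat y\in\dcl(x)\subseteq K$. Moreover $\partial\hat y/\partial x_i$ lies in $\No_\cO$, and it is congruent to $\partial y/\partial x_i\in k'$ by Lemma~\ref{lem:resind}(1). Thus the image of $k'$ is differential, and it has all the properties listed in Proposition~\ref{prop:step}(1). For this image, the embedding in part (2) is the inclusion. This contradicts the maximality of $D$, and proves the claim.

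Part (2) of Theorem~\ref{thm:A} follows by transfinite induction. For part (1), let $X$ be initial, and let $E\subseteq\dcl(X)$ be a maximal initial elementary substructure. Suppose that $x\in X\setminus E$ has least birthday. It is the simplest element of its cut over $E$. By the claim, some initial simple extension of $E$ realizes this cut. That extension contains $x$, so it equals $E\langle x\rangle$ by the exchange property. This contradicts the maximality of $E$. Hence $E=\dcl(X)$.
\end{proof}
\end{theorem}

\begin{corollary}\label{cor:section}
Theorem~\ref{thm:C} holds.
\begin{proof}
By Theorem~\ref{thm:main}, every model $K$ of $T$ is a chart of itself for some embedding. Take $k=K_\cO$, and use Remark~\ref{rmk:good} and Lemma~\ref{lem:resind}(2).
\end{proof}
\end{corollary}

\subsection{Application to the surreal derivation and to transseries}

We use the following facts from \cite{BM}. The derivation $\BM$ commutes with infinite sums, is compatible with $\exp$, satisfies $\BM\omega=1$, and makes $\No$ an $H$-field with constant field $\bR$. It maps log-atomic numbers to monomials, and every positive infinite number exceeds a log-atomic one. The element $\BM x$ is a sum of products $t_0\cdots t_{n-1}\BM t_n$. Here $t_0$ is a term of $x$, each $t_{i+1}$ is a term of the logarithm of the monomial of $t_i$, and $t_n$ is log-atomic.

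Let $\cO$ be a convex subring containing an infinite element. Choose a log-atomic $\mu\in\cO$ and put $\phi=\BM\mu$. In an $H$-field, $1\prec f\preceq g$ implies $\BM(1/g)\prec\BM f\preceq\BM g$. So all log-atomic numbers in $\cO$ have derivative in $\phi\cO^\times$. We conclude that
\begin{equation}\label{eq:BM}
\BM(\No_\cO)\subseteq\phi\No_\cO,\qquad\BM f\preceq\phi\quad\text{for all finite }f.
\end{equation}

\begin{theorem}\label{thm:BM}
In an expansion as in Theorem~\ref{thm:main}, we have
\[\BM f(x)=\sum_i\partial_if(x)\,\BM x_i\]
whenever $f$ is definable in $\cP$ and is $C^1$ near $x\in\No^n$.
\begin{proof}
We must show that $\BM$ factors linearly through $d$. By induction, it suffices to pass from an initial model $E$ to a simple extension $K=E\langle a\rangle$ built from admissible charts as above. Let $\Xi:K\to\No$ be the derivation that factors linearly through $d$ and agrees with $\BM$ on $E\cup\{a\}$. The elements on which $\Xi$ and $\BM$ agree form a field closed under $\exp$ and $\log$. This field is $T_0$-closed by Fact~\ref{fact:T0}(1). So it remains to treat the step of Proposition~\ref{prop:step}.

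Suppose that the two derivations agree on $D$, and let $y\in k'\subseteq\No_\cO$. Since $dy\in k'\,dk$, both $\Xi y$ and $\BM y$ lie in $\phi\No_\cO$ by \eqref{eq:BM}. By Lemmas~\ref{lem:tests}(4) and \ref{lem:interp} and by \eqref{eq:BM}, $\Xi f\preceq\phi$ for every finite $f\in K$. So both derivations map an infinitesimal $\varepsilon$ to an element $\preceq\sqrt{|\varepsilon|}\,\phi$. Apply this to $\varepsilon=y-c$, with $c\in k$ tending to $y$. The element $(\Xi y-\BM y)/\phi$ of $\No_\cO$ is then arbitrarily small in that field, so it is $0$.
\end{proof}
\end{theorem}

\begin{corollary}\label{cor:transseries}
The map $f\mapsto f(\omega)$ is a differential field isomorphism from the Hardy field of $\cP$ onto an initial subfield of $\No$. If $\cP$ is the Pfaffian closure of the real field, then $\bT$ is an elementary substructure of $\No$.
\begin{proof}
The image is the definable closure of the initial set $\bN\cup\{\omega\}$. So the first assertion follows from Theorems~\ref{thm:main} and \ref{thm:BM}.

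For the second, regard $\bT$ as a differential subfield of $\No$ as in \cite{ADHNo}, and let $y\in\dcl(x)$ with $x$ an independent tuple from $\bT$. The proof of Proposition~\ref{prop:flags}(1) applies with the real field in place of $\cR$. It puts $(x,y)$ in a subfield of $\dcl(x)$ that has finite transcendence degree over $\bR$ and is closed under the $\partial/\partial x_i$. By Theorem~\ref{thm:BM}, $y$ is differentially algebraic over $\bT$. But $\bT$ has no proper differentially algebraic $H$-field extension with constant field $\bR$ \cite[Thm.~16.0.3]{ADH}. Hence $y\in\bT$.
\end{proof}
\end{corollary}

\end{document}
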